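\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\tclub}{\textsc{2-Club}\xspace}
\newcommand{\gclub}{\textsc{Grouped 2-Club}\xspace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cn}{crown}
\DeclareMathOperator{\vc}{vc}

\begin{document}
\title{A Dichotomy for Structural Parameterizations\\ of the 2-Club Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 2-club is a vertex set inducing a subgraph of diameter at most two, and \tclub is the NP-hard problem of finding a large one. We identify a single obstruction that governs the number of maximal 2-clubs in graphs close to any hereditary class. A \emph{crown} of order~$t$ consists of vertices $a_1,b_1,\dots,a_t,b_t$ of an induced subgraph in which $a_i$ and~$b_j$ are within distance two exactly if $i\ne j$.

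First, we list all maximal 2-clubs of an $n$-vertex graph with VC-dimension~$d$ and no crown of order~$t$ in $n^{\mathrm{poly}(d,t)}$ time. Then, we prove a dichotomy for every hereditary class~$\Pi$. If the crowns in~$\Pi$ have bounded order, then graphs at constant vertex deletion distance from~$\Pi$ have polynomially many maximal 2-clubs, which can be listed in polynomial time. (If $\Pi$ contains all co-bipartite graphs, our bounds are quasi-polynomial.) Otherwise, there are exponentially many already at distance two. For every subgraph-closed class, and every hereditary class of biclique-free or $c$-closed graphs, the same criterion decides whether \tclub parameterized by \emph{distance to~$\Pi$} is in XP or NP-hard for a constant parameter value. Finally, we show that \tclub parameterized by \emph{distance to interval graphs} is in XP and W[1]-hard, answering a question of Hartung, Komusiewicz, Nichterlein, and Such\'y.
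\end{abstract}

\section{Introduction}

Communities in social and biological networks are rarely cliques. A standard relaxation, due to Mokken~\cite{Mok}, asks only that any two members be adjacent or have a common neighbor \emph{inside the community}. Such a vertex set is called a \emph{2-club}.

\begin{quote}
\tclub\\
\textbf{Input:} A graph $G=(V,E)$ and an integer $\ell$.\\
\textbf{Question:} Does $G$ contain a 2-club with at least $\ell$ vertices?
\end{quote}

Hartung, Komusiewicz, Nichterlein, and Such\'y~\cite{HKNS} set out to locate the border between the graph structure that makes this problem tractable and the structure that does not. Their results show that the border is delicate. Graphs of bounded degree remain easy when any constant number of vertices is added. Bipartite graphs are easy too, but one added vertex makes the problem NP-hard. We ask what distinguishes such cases in general.

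For cliques there is a classical answer to the corresponding counting question. A hereditary class has polynomially many maximal cliques if and only if it excludes the complement of some perfect matching~\cite{Ale,BY}. The proofs rely on the fact that two vertices either can or cannot lie in a common clique. For 2-clubs this depends on the rest of the solution. Discarding a vertex creates new conflicts, resolving these creates further ones, and the process can last for linearly many rounds. We show that 2-clubs nevertheless obey a theorem of the same kind.

\subsection{Related Work}

\tclub is polynomial-time solvable on bipartite graphs, interval graphs, and graphs of bounded treewidth~\cite{Sch}, and on strongly chordal and distance-hereditary graphs~\cite{GHKR}. It is NP-hard on split graphs~\cite{BBT,HKNS} and on $c$-closed graphs for constant~$c$~\cite{KKS}. Hartung et al.~\cite{HKNS} proved NP-hardness for distance one to bipartite graphs, for clique cover number three, and for degeneracy five. They gave a fixed-parameter algorithm for distance to cographs, and showed that the problem is in XP and W[1]-hard for the $h$-index. They left open the distances to 2-club cluster graphs and to interval graphs. Kumar~\cite{Kum} proved NP-hardness for a constant value of the former. To our knowledge, the latter has remained open.

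The closest results to ours are the theorem on cliques quoted above and a theorem of Ne\v{s}et\v{r}il et al.~\cite{NOPZ}, by which fixed powers of nowhere dense classes have polynomially many maximal cliques. In a power, connecting paths may leave the solution, so conflicts again do not depend on it.

We combine the minimax theorem with $\varepsilon$-nets to obtain small certificates. This method was used for dominating sets in tournaments by Alon et al.~\cite{ABKKW} and for separating cliques from independent sets by Bousquet, Lagoutte, and Thomass\'e~\cite{BLT}. The cleaning step of our algorithm extends the one in the $h$-index algorithm of~\cite{HKNS}, and the forced vertices in our reductions follow the anchor gadget of that paper.

\subsection{Structural Parameters}

A graph class~$\Pi$ is \emph{hereditary} if it is closed under vertex deletion, and \emph{subgraph-closed} if it is also closed under edge deletion. The \emph{distance to~$\Pi$} of~$G$ is the least size of a set~$X$ with $G-X\in\Pi$. We write $\Pi+k$ for the class of graphs with distance at most~$k$ to~$\Pi$.

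A \emph{crown of order~$t$} in~$G$ consists of an induced subgraph~$H$ and vertices $a_1,b_1,\dots,a_t,b_t$ of~$H$ such that
\[
\dist_H(a_i,b_j)\le 2 \iff i\ne j .
\]
The $a_i$ are then pairwise distinct, and so are the~$b_i$. The \emph{crown number} $\cn(G)$ is the largest order of a crown in~$G$.

For a basic example, take vertices $a_i,b_i$ and, for all $i\neq j$, a vertex~$c_{ij}$ adjacent to $a_i$ and~$b_j$. This graph is bipartite and has degeneracy at most two. It remains a crown if any of the sets $\{a_i\}$, $\{b_i\}$, $\{c_{ij}\}$ are turned into cliques. Thus bipartite graphs, split graphs, 2-degenerate graphs, and graphs covered by three cliques all have unbounded crown number.

The \emph{VC-dimension} of a set system is the largest size of a \emph{shattered} set, that is, a set~$A$ each of whose subsets is the intersection of~$A$ with a member of the system. We write $\vc(G)$ for the VC-dimension of the closed neighborhoods of~$G$. It is at most $\log_2 |V|$.

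A \emph{semi-ladder} of order~$m$ is a sequence $u_1,v_1,\dots,u_m,v_m$ with $u_i\notin N[v_i]$ for all~$i$ and $u_i\in N[v_j]$ for all $i<j$~\cite{FPST}. A class is \emph{semi-ladder-free} if its semi-ladders have bounded order. A graph is \emph{$c$-closed} if any two nonadjacent vertices have fewer than~$c$ common neighbors; this is a model for social networks~\cite{FRSWW}.

\subsection{Our Contribution}

In Section~\ref{sec:alg}, we prove our main algorithmic result: all maximal 2-clubs can be listed in polynomial time whenever the crown number and the VC-dimension are bounded. The graph may be dense, and no decomposition or deletion set has to be supplied.

In Section~\ref{sec:her}, we show that crowns are the exact obstruction. For \emph{every} hereditary class~$\Pi$, either each class $\Pi+k$ has at most quasi-polynomially many maximal 2-clubs, or $\Pi+2$ has exponentially many. The first case occurs precisely if $\Pi$ has bounded crown number. The bound is then polynomial as soon as $\Pi$ omits one co-bipartite graph. The same line separates the easy from the NP-hard cases of \gclub, the variant in which $V$ is partitioned into groups and the solution must be a union of groups.

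In Section~\ref{sec:mon}, we obtain a complexity dichotomy for \tclub itself. It covers the distance to any subgraph-closed class and to any hereditary semi-ladder-free class. For subgraph-closed~$\Pi$, the problem is in XP if $\Pi$ omits the 1-subdivision of some complete bipartite graph, and NP-hard at constant distance otherwise.

In Section~\ref{sec:int}, we settle the parameter \emph{distance to interval graphs}. Table~\ref{tab} lists some consequences.

\begin{table}[t]
\centering\small
\begin{tabular}{p{5.2cm}ll}
\hline
Class $\Pi$ & Crown number & Distance to $\Pi$\\
\hline
interval, strongly chordal & at most 2 & XP, W[1]-hard\\
chordal bipartite & at most 8 & XP\\
no 1-subdivided $K_{r,r}$ as a subgraph (e.g., planar, bounded $h$-index) & bounded & XP\\
every other subgraph-closed class & unbounded & NP-hard at $O(1)$\\
hereditary and $c$-closed & bounded & XP\\
hereditary and $c$-closed & unbounded & NP-hard at $O(1)$\\
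\hline
\end{tabular}
\caption{The complexity of \tclub parameterized by distance to $\Pi$.}
\label{tab}
\end{table}

\subsection{Preliminaries}

Graphs are finite and simple, $n:=|V|$, and $[m]:=\{1,\dots,m\}$. A problem is in XP if it can be solved in $n^{f(k)}$ time for parameter value~$k$. Let $M(a,b):=N[a]\cap N[b]$. A vertex set~$U$ \emph{links} $a$ and~$b$ if it meets $M(a,b)$; here $a$ and~$b$ need not belong to~$U$. If they do, then $U$ links them exactly if $\dist_{G[U]}(a,b)\le2$. So a set is a 2-club exactly if it links any two of its vertices. We use three standard tools.

\begin{description}
\item[Minimax theorem.] Consider a relation between nonempty finite sets $X$ and~$Y$. Suppose that for every distribution on~$Y$, some $x\in X$ is related to the random element with probability at least~$\varepsilon$. Then there is a distribution on~$X$ such that every $y\in Y$ is related to the random element with probability at least~$\varepsilon$.
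\item[Sauer--Shelah lemma \cite{Sau}.] The members of a set system of VC-dimension at most~$d$ have at most $(|W|+1)^d$ distinct intersections with any set~$W$.
\item[$\varepsilon$-net theorem \cite{HW,KPW}.] Given a finite set system of VC-dimension at most $d\ge1$, a distribution on its ground set, and $0<\varepsilon\le1/2$, some set of $O(\frac d\varepsilon\log\frac1\varepsilon)$ points meets every member of probability at least~$\varepsilon$.
\end{description}

\section{Crown Number and VC-Dimension}\label{sec:alg}

Throughout this section, $t,d\ge2$ are integers with $\cn(G)<t$ and $\vc(G)\le d$. The algorithm rests on two lemmas. The first says that each vertex of a 2-club can select a constant number of neighbors so that every pair is linked by a vertex selected by one of the two.

\begin{lemma}\label{lem:own}
There is a number $h=O(dt^3\log t)$ with the following property. For every 2-club~$S$ there are sets $C_a$, $a\in S$, such that $a\in C_a\subseteq S\cap N[a]$, $|C_a|\le h$, and $C_a\cup C_b$ links $a$ and~$b$ for all $a,b\in S$.
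\end{lemma}

\begin{proof}
Equal or adjacent vertices $a,b$ will be linked by $a\in C_a$. Let $P$ be the set of ordered pairs of distinct nonadjacent vertices of~$S$. We may assume $P\neq\emptyset$. Put $\varepsilon:=1/(2t^3)$.

\medskip\noindent\emph{Claim.} For every distribution~$\pi$ on~$P$ there is a function $f\colon S\to S$ with
\[
\Pr_{(a,b)\sim\pi}\bigl[f(a)\in M(a,b)\text{ or }f(b)\in M(a,b)\bigr]\ge\varepsilon .
\]

Suppose that this fails for~$\pi$. For all $a,b\in S$ fix a vertex $c(a,b)\in S\cap M(a,b)$. Draw $(a_1,b_1),\dots,(a_t,b_t)$ independently from~$\pi$, and let $H$ be induced by the list of vertices
\[
a_j,\ b_j\quad (j\in[t]),\qquad c(a_j,b_l)\quad (j,l\in [t],\ j\ne l).
\]
Fix~$i$ and condition on all pairs except the $i$th. Neither $a_i$ nor~$b_i$ lies in $M(a_i,b_i)$. Every other entry of the list is now a function of~$a_i$ alone or of~$b_i$ alone, possibly a constant one. Hence it lies in $M(a_i,b_i)$ with probability less than~$\varepsilon$. There are $t(t-1)(t+2)\le 2t^3$ choices of~$i$ and such an entry. So for some outcome, $H$ contains no vertex of any $M(a_i,b_i)$. Since $c(a_j,b_l)$ links $a_j$ and~$b_l$ for $j\ne l$, this is a crown of order~$t$. This contradiction proves the claim.

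\medskip
By the minimax theorem, there is a random function~$f$ such that the event in the claim has probability at least~$\varepsilon$ for every fixed $(a,b)\in P$. Let $\mu_a$ be the distribution of~$f(a)$. Then for every $(a,b)\in P$, the set $M(a,b)$ has probability at least $\varepsilon/2$ under $\mu_a$ or under~$\mu_b$.

For fixed~$a$, the sets $S\cap M(a,b)$ are closed neighborhoods restricted to $S\cap N[a]$, so they have VC-dimension at most~$d$. Take an $\varepsilon/2$-net for them with respect to~$\mu_a$, remove its points outside~$N[a]$, and add~$a$. The resulting sets~$C_a$ are as required.
\end{proof}

Fix such an~$h$ with $h\ge d$. A \emph{star} is a pair $(a,C)$ with $a\in C\subseteq N[a]$ and $|C|\le h$. There are at most~$n^h$ stars. A \emph{test} is a triple $(u,v,D)$ where $u$ is a vertex and $(v,D)$ is a star. A star $(a,C)$ \emph{passes} the test $(u,v,D)$ if
\begin{enumerate}
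\item[(T1)] $C\cup D$ links $a$ and $v$, and
\item[(T2)] $C$ does not link $u$ and $v$.
\end{enumerate}
The second lemma says that a constant number of tests separates the stars of a 2-club from all stars that are incompatible with it.

\begin{lemma}\label{lem:test}
There is a number $r=O(dht^2\log h\log t)$ with the following property. For every 2-club~$S$, with sets~$C_a$ as in Lemma~\ref{lem:own}, there is a set~$Z$ of at most~$r$ tests such that
\begin{enumerate}
\item[(i)] each star $(a,C_a)$, $a\in S$, passes all tests in $Z$, and
\item[(ii)] if a star $(a,C)$ passes all tests in $Z$, then $S\cup C$ links $a$ and $b$ for every $b\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{defect} is a triple $(a,C,b)$ such that $(a,C)$ is a star, $b\in S$, and $S\cup C$ does not link $a$ and~$b$. Its star is $(a,C)$ and its test is $(a,b,C_b)$. If there is no defect, take $Z=\emptyset$.

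Every star $(a',C_{a'})$ with $a'\in S$ passes the test of every defect: (T1) holds by Lemma~\ref{lem:own}, and (T2) holds because $C_{a'}\subseteq S$. It therefore suffices to find at most~$r$ tests of defects such that the star of each defect fails one of them.

\medskip\noindent\emph{Claim.} In every sequence of defects $(a_i,C^i,b_i)$, $i\in[t]$, there are $i\ne j$ such that the star of the $i$th fails the test of the $j$th.

\medskip
Suppose not, and let $H$ be induced by the union of all sets $C^i$ and~$C_{b_i}$. It contains all $a_i$ and~$b_i$. By (T1), we have $\dist_H(a_i,b_j)\le2$ for $i\ne j$. Now consider $a_i$ and~$b_i$. By the definition of a defect, they are linked neither by~$C^i$ nor by any of the sets $C_{b_j}\subseteq S$. By (T2), they are not linked by~$C^j$ for $j\ne i$. So we have a crown of order~$t$. This contradiction proves the claim.

\medskip
Let $\mu$ be any distribution on defects, and apply the claim to $t$ independent samples. By the union bound, for independent $y,z\sim\mu$ the star of~$y$ fails the test of~$z$ with probability at least~$1/t^2$. Some fixed~$z$ achieves this probability as well. By the minimax theorem, there is a distribution~$\nu$ on the tests of defects such that the star of \emph{every} defect fails with probability at least~$1/t^2$.

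For each star, consider the set of tests that it fails. We bound the VC-dimension of this set system. Suppose that $m$ tests are shattered, and let $W$ be the union of the sets $\{u\}\cup D$ over these tests $(u,v,D)$. Then $|W|\le m(h+1)$. For a star $(a,C)$, condition (T1) says that $v\in N[c]$ for some $c\in C$ or that $D$ meets~$N[a]$. Condition (T2) says that no $N[c]$ with $c\in C$ contains both $u$ and~$v$. Thus the outcomes of all $m$ tests are determined by the at most~$h$ sets $N[c]\cap W$, $c\in C$, listed with $c=a$ first. The Sauer--Shelah lemma gives
\[
2^m\le\bigl(m(h+1)+1\bigr)^{dh},
\]
and so $m=O(dh\log h)$. A $1/t^2$-net with respect to~$\nu$ is the required set~$Z$.
\end{proof}

\begin{theorem}\label{thm:main}
Given integers $t,d\geq 2$ and a graph~$G$ with $\cn(G)<t$ and $\vc(G)\le d$, all maximal 2-clubs of~$G$ can be listed in $n^{O(d^3t^8\log^4(dt))}$ time. Within the same time one can solve \tclub and \gclub, also with nonnegative vertex weights.
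\end{theorem}

\begin{proof}
We treat the grouped problem; for the other statements let all groups be singletons. Branch over all sets~$Z$ of at most~$r$ tests. Let $\mathcal X$ be the set of stars that pass all tests in~$Z$. Starting from $U:=V$, repeatedly delete from~$U$ any vertex~$v$ that violates one of these conditions:
\begin{enumerate}
\item[(a)] there is a star $(v,C)\in\mathcal X$ with $C\subseteq U$;
\item[(b)] for every star $(a,C)\in\mathcal X$, the set $U\cup C$ links $a$ and $v$;
\item[(c)] the group of $v$ is contained in $U$.
\end{enumerate}
The set~$\mathcal X$ stays fixed during this process. Let $U_Z$ be the final, possibly empty, set.

By (c), $U_Z$ is a union of groups. It is also a 2-club. Indeed, for $a,v\in U_Z$, condition~(a) gives a star $(a,C)\in\mathcal X$ with $C\subseteq U_Z$, and by~(b) the set $U_Z\cup C=U_Z$ links $a$ and~$v$.

Conversely, let $S$ be a 2-club that is a union of groups, and take $Z$ from Lemma~\ref{lem:test}. As long as $S\subseteq U$, every $v\in S$ satisfies (a) by~(i), satisfies (b) by~(ii), and satisfies~(c). Thus no vertex of~$S$ is ever deleted, and $S\subseteq U_Z$.

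Hence the maximal solutions are exactly the inclusion-maximal sets among the~$U_Z$. There are at most $n^{(h+1)r}+1$ branches, each taking $n^{O(h+r)}$ time. Finally, $hr=O(d^3t^8\log^4(dt))$.
\end{proof}

Since $\vc(G)\le\log_2 n$, the crown number alone gives a quasi-polynomial bound.

\begin{corollary}\label{cor:qp}
On graphs of bounded crown number, the tasks of Theorem~\ref{thm:main} can be performed in $n^{O(\log^4 n)}$ time.
\end{corollary}

\section{Distance to Hereditary Classes}\label{sec:her}

We first show that both parameters stay bounded when a few vertices are added.

\begin{lemma}\label{lem:apex}
If $|X|=k$, then $\cn(G)\le4^k\cn(G-X)+2k$ and $\vc(G)\le\vc(G-X)+k$.
\end{lemma}

\begin{proof}
Take a crown in an induced subgraph~$H$, and discard the at most~$2k$ indices~$i$ with $a_i\in X$ or $b_i\in X$. Sort the others into at most~$4^k$ classes according to $(N(a_i)\cap X,N(b_i)\cap X)$. Let $i$ and~$j$ be in one class. A vertex of~$H$ in~$X$ that links $a_i$ and~$b_j$ would also link $a_i$ and~$b_i$, so there is none. Hence each class forms a crown in $H-X$.

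Now let $A$ be shattered with $|A|>k$, and choose $A'\subseteq A\setminus X$ of size $|A|-k$. Each subset of~$A'$ equals $N[v]\cap A'$ for at least $2^k>k$ vertices~$v$. One of them is outside~$X$, so $A'$ is shattered in $G-X$.
\end{proof}

For the lower bounds we need crowns that can be constructed efficiently.

\begin{lemma}\label{lem:ramsey}
Let $\Pi$ be a hereditary class of unbounded crown number. There are graphs $H_m\in\Pi$, constructible in time polynomial in~$m$, that consist of not necessarily distinct vertices $a_i,b_i,c_{ij}$, where $i,j\in[m]$ and $i\ne j$, and have the following properties.
\begin{enumerate}
\item $M(a_i,b_i)=\emptyset$ and $c_{ij}\in M(a_i,b_j)$.
\item Whether two of these vertices are equal, and whether they are adjacent, depends only on their letters and on the relative order of their indices. In particular, it does not depend on $m$.
\item The $2m$ vertices $a_i,b_i$ are distinct, and if $c_{ij}$ is one of them, then it is $a_i$ or~$b_j$.
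\end{enumerate}
\end{lemma}

\begin{proof}
Take a crown of very large order in a graph of~$\Pi$, and choose vertices~$c_{ij}$ as in Property~1. Color each set of four indices by the pattern of equalities and adjacencies among the vertices named with these indices. By Ramsey's theorem, there are $m+3$ indices all of whose 4-subsets have the same color. Keep the first~$m$ indices and the vertices named with them. Two names involve at most four indices, and the three spare indices extend these to a 4-set in which they come first. So the color determines all equalities and adjacencies.

There are finitely many colors. One of them occurs for infinitely many~$m$ and therefore, by heredity, for all~$m$. This color is a finite description of all~$H_m$, which gives Properties 1 and~2 and the construction.

Suppose that a name not involving the index~$l$ denotes~$a_l$. By Property~2, in a larger~$H_{m'}$ one name would denote $a_{l'}$ for two different indices~$l'$, which is impossible in a crown. The same holds for~$b_l$. The remaining cases $a_i=b_i$ and $c_{ij}\in\{a_j,b_i\}$ contradict Property~1. This proves Property~3.
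\end{proof}

\begin{theorem}\label{thm:her}
Let $\Pi$ be a hereditary graph class.
\begin{enumerate}
\item If $\Pi$ has bounded crown number, then for every fixed~$k$ one can list the maximal 2-clubs and solve \gclub on $\Pi+k$ in $n^{O(\log^4n)}$ time. If moreover $\Pi$ omits some co-bipartite graph, then the time is polynomial.
\item Otherwise, $\Pi+2$ contains arbitrarily large graphs with $2^{\Omega(\sqrt n)}$ maximal 2-clubs, and \gclub is NP-hard on $\Pi+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} The first bound follows from Lemma~\ref{lem:apex} and Corollary~\ref{cor:qp}. A hereditary class of unbounded VC-dimension contains all bipartite graphs, all split graphs, or all co-bipartite graphs~\cite{BLLPT}. The first two classes have unbounded crown number. So if $\Pi$ omits a co-bipartite graph, its VC-dimension is bounded, and Lemma~\ref{lem:apex} and Theorem~\ref{thm:main} apply.

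\emph{Part 2.} In the graph~$H_m$ of Lemma~\ref{lem:ramsey}, let $A:=\{a_1,\dots,a_m\}$ and $B:=\{b_1,\dots,b_m\}$, and let $C$ contain the remaining vertices. Add two adjacent vertices $x$ and~$y$, joining $x$ to $A\cup C$ and $y$ to $B\cup C$. The new graph is in $\Pi+2$ and has at most $m^2+m+2$ vertices. We still have $M(a_i,b_i)=\emptyset$, so no 2-club contains both $a_i$ and~$b_i$.

For disjoint $I,J\subseteq[m]$, the set
\[
S(I,J):=C\cup\{x,y\}\cup\{a_i\mid i\in I\}\cup\{b_j\mid j\in J\}
\]
is a 2-club. Indeed, by Property~3 it contains~$c_{ij}$ for $i\in I$ and $j\in J$, and all other pairs are linked by $x$ or~$y$. No two of the $2^m$ sets $S(I,[m]\setminus I)$ lie in a common 2-club. This proves the first statement.

For the second, we reduce from \textsc{Independent Set} on cubic graphs~\cite{GJ}. Number the edges of the cubic graph from 1 to~$m$. Assign $a_i$ to one endpoint of edge~$i$ and $b_i$ to the other. The three vertices assigned to the same endpoint form a group, and all other groups are singletons. By the above, a collection of three-element groups lies in a 2-club exactly if it corresponds to an independent set. The optimum is therefore $|C|+2+3\alpha$, where $\alpha$ is the independence number.
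\end{proof}

The groups cannot be dropped from Part~2 unless $\mathrm{P}=\mathrm{NP}$. Complete bipartite graphs minus a perfect matching have unbounded crown number, but graphs at constant distance from them have bounded clique-width. There, \tclub is polynomial-time solvable because it is expressible in monadic second-order logic~\cite{CMR}.

\section{Distance to Subgraph-Closed and Semi-Ladder-Free Classes}\label{sec:mon}

We now show that groups are not needed for hardness if $\Pi$ is subgraph-closed or semi-ladder-free.

\begin{obs}\label{obs:sl}
Graphs without a subgraph $K_{r,r}$ have no semi-ladder of order~$3r$, and $c$-closed graphs have none of order $2c+1$. Semi-ladder-free classes have bounded VC-dimension.
\end{obs}

\begin{proof}
In a semi-ladder the $u_i$ are distinct, and so are the~$v_i$. In one of order~$3r$, the vertices $u_1,\dots,u_r$ form a $K_{r,r}$ with $r$ of the vertices $v_{r+1},\dots,v_{3r}$. In a $c$-closed graph, $v_{c+2},\dots,v_{2c+1}$ force $u_1,\dots,u_{c+1}$ to be a clique. Then $u_{c+1}$ and~$v_{c+1}$ have $c$ common neighbors, a contradiction. Finally, for a shattered set $\{u_1,\dots,u_m\}$, choose $v_j$ so that $N[v_j]$ meets it in $\{u_1,\dots,u_{j-1}\}$.
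\end{proof}

Our two remaining reductions share a gadget. A \emph{constraint system} on a graph~$H$ consists of a set $U\subseteq V(H)$ partitioned into \emph{types}, together with \emph{conflicts} $\{T,T'\}$ and \emph{requirements} $T\to T'$ between distinct types. A set $S\subseteq U$ is \emph{feasible} if
\begin{itemize}
\item for each conflict $\{T,T'\}$, the set $S$ links every vertex of $S\cap T$ with every vertex of $S\cap T'$, and
\item for each requirement $T\to T'$, every vertex of $S\cap T$ has a neighbor in $S\cap T'$.
\end{itemize}

\begin{lemma}\label{lem:gadget}
Consider a constraint system with $p$ types and $q$ requirements. Suppose that $V(H)\setminus U$ is partitioned into \emph{ballast} sets $D_1,D_1',\dots,D_q,D_q'$, each of size~$|U|$, such that
\begin{itemize}
\item $M(u,v)=\emptyset$ for all $j\in[q]$, $u\in D_j$, and $v\in D'_j$,
\item no ballast vertex links two vertices of conflicting types, and
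\item no ballast vertex has a neighbor in the left-hand type of a requirement.
\end{itemize}
Then in polynomial time one can add $O((p+q)^2)$ vertices to~$H$ so that, in the resulting graph~$G$, a largest 2-club has exactly $|V(G)\setminus U|$ more vertices than a largest feasible set.
\end{lemma}

\begin{proof}
For the $j$th requirement $T\to T'$, add a vertex~$x_j$ adjacent to $T'\cup D_j\cup D_j'$. Regard $\{x_j\}$, $D_j$, and~$D_j'$ as new types, with new conflicts $\{D_j,D_j'\}$ and $\{T,\{x_j\}\}$. Next, for every two types that are not in conflict, including two equal types, add a vertex adjacent to all vertices of both. Make the vertices added in this last step a clique~$K$.

The set~$K$ links all pairs of vertices of~$G$ except those of conflicting types, and it links none of these. A pair from an original conflict is linked only by vertices of~$U$. A pair in $D_j\times D_j'$ is linked only by~$x_j$. For the $j$th requirement $T\to T'$ and $v\in T$, the pair $v,x_j$ is linked precisely by the neighbors of~$v$ in~$T'$.

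Consequently, adding $V(G)\setminus U$ to a feasible set gives a 2-club. Conversely, a 2-club containing all~$x_j$ meets~$U$ in a feasible set. A 2-club that omits some~$x_j$ omits all of~$D_j$ or all of~$D_j'$, so it has fewer than $|V(G)\setminus U|$ vertices.
\end{proof}

\begin{theorem}\label{thm:mon}
There is a constant~$k_0$ such that the following holds. Let $\Pi$ be subgraph-closed, or hereditary and semi-ladder-free. If $\Pi$ has bounded crown number, then \tclub parameterized by distance to~$\Pi$ is in XP. Otherwise, \tclub is NP-hard on $\Pi+k_0$.

A subgraph-closed class has bounded crown number if and only if it omits the 1-subdivision of some $K_{r,r}$.
\end{theorem}

\begin{proof}
A \emph{board} of order~$r$ is a graph consisting of $r$ \emph{rows}, $r$ \emph{columns}, and one \emph{cell} for each pair of a row and a column. No row is adjacent to a column. Among the rows and columns, each cell is adjacent exactly to its own row and its own column. Edges within each of the three sets are arbitrary. Without such edges, the board is the 1-subdivision of~$K_{r,r}$. Deleting the diagonal cells of a board leaves a crown of order~$r$.

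A subgraph-closed class containing every $K_{r,r}$ contains all bipartite graphs, and hence all 1-subdivided~$K_{r,r}$. Every other subgraph-closed class is semi-ladder-free by Observation~\ref{obs:sl}. So if $\Pi$ has bounded crown number, it is semi-ladder-free and has bounded VC-dimension. Lemma~\ref{lem:apex} and Theorem~\ref{thm:main} then give the XP-algorithm.

\medskip\noindent\emph{Claim.} If $\Pi$ has unbounded crown number, then a board of order~$r$ in~$\Pi$ can be constructed in time polynomial in~$r$.

\medskip
By the previous paragraph, we may assume that $\Pi$ is semi-ladder-free. Consider the graphs~$H_m$ of Lemma~\ref{lem:ramsey}. We have $a_i,c_{ij}\notin N[b_i]$. By Property~2, each of the following situations would yield arbitrarily long semi-ladders:
\begin{itemize}
\item $a_i\in N[b_j]$ for $i<j$: take $(u_s,v_s)=(a_s,b_s)$;
\item $c_{ij}\in N[b_l]$ for $i<j<l$: take $(u_s,v_s)=(c_{2s,2s+1},b_{2s})$;
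\item $c_{ij}\in N[b_l]$ for $i<l<j$: take $(u_s,v_s)=(c_{s,m},b_s)$.
\end{itemize}
So none of them occurs. Exchanging the roles of $a$ and~$b$ and reversing the order of the indices shows likewise that $c_{ij}\notin N[a_l]$ for $l<i<j$ and for $i<l<j$. Thus in~$H_{2r}$, the rows $a_1,\dots,a_r$, the columns $b_{r+1},\dots,b_{2r}$, and the corresponding~$c_{ij}$ induce a board. The cells differ from the rows and columns by Property~3 and the first item, and from each other by their neighborhoods. This proves the claim, and with it the last statement of the theorem.

\medskip
We reduce from the NP-hard \textsc{Maximum Edge Biclique} problem~\cite{Pee}: does a bipartite graph~$F$ contain a complete bipartite subgraph with at least $s\ge1$ edges? Let $\kappa:=|V(F)|+1$, and obtain $F'$ by replacing every vertex with $\kappa$ independent copies. In a sufficiently large board, identify the two sides of~$F'$ with a set~$A$ of rows and a set~$B$ of columns. Let $C$ be the set of cells that correspond to edges of~$F'$.

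Use the types $A,B,C$, the conflict $\{A,B\}$, and the requirements $C\to A$ and $C\to B$. Take unused rows for $D_1,D_2$ and unused columns for $D_1',D_2'$, and delete the rest of the board. The hypotheses of Lemma~\ref{lem:gadget} hold with $p=3$ and $q=2$, which determines~$k_0$.

The feasible sets consist exactly of two completely joined sets $A'\subseteq A$ and $B'\subseteq B$ of~$F'$, possibly empty, together with their cells. Such a set has size $|A'||B'|+|A'|+|B'|$. If $F$ is a yes-instance, the maximum is at least~$s\kappa^2$. Otherwise it is at most $(s-1)\kappa^2+\kappa|V(F)|<s\kappa^2$.
\end{proof}

\section{Distance to Interval Graphs}\label{sec:int}

Interval graphs are strongly chordal, and we obtain the algorithm for this larger class.

\begin{corollary}\label{cor:int}
\tclub is in XP when parameterized by the distance to interval graphs, to strongly chordal graphs, or to chordal bipartite graphs.
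\end{corollary}

\begin{proof}
The closed neighborhood matrix of a strongly chordal graph is totally balanced~\cite{Far}. In particular, there are no vertices $u_1,u_2,u_3,v_1,v_2,v_3$ with $u_i\in N[v_j]\iff i\ne j$. So the VC-dimension is at most two. The class is hereditary and closed under taking squares~\cite{DD}. A crown of order three in~$H$ would be such a configuration in the square of~$H$, so the crown number is at most two.

Chordal bipartite graphs have VC-dimension at most three~\cite{BLLPT}. Sort the indices of a crown in~$H$ into four classes according to the sides containing $a_i$ and~$b_i$. Three indices of a class with opposite sides would induce a 6-cycle. Three indices of a class with equal sides would give the above configuration in a half-square of~$H$, that is, in the square restricted to one side. But half-squares of chordal bipartite graphs are strongly chordal~\cite{LL}. So the crown number is at most eight.

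In all cases, Lemma~\ref{lem:apex} and Theorem~\ref{thm:main} apply.
\end{proof}

The exponent has to depend on the parameter unless $\mathrm{FPT}=\mathrm{W[1]}$.

\begin{theorem}\label{thm:int}
\tclub parameterized by distance to interval graphs is W[1]-hard.
\end{theorem}

\begin{proof}
We reduce from the W[1]-hard \textsc{Multicolored Clique} problem~\cite{FHRV}, with $k\ge2$ color classes of $n$ numbered vertices each. We first rewrite it as an arithmetic problem.

\medskip\noindent\textbf{Objective function:} Let $L:=kn+1$. For $0\le i<j\le k$ and $p,q\in[L]$, let $e_{ij}(p,q):=1$ if $i\ge1$, $p,q\le n$, and vertex~$p$ of class~$i$ is adjacent to vertex~$q$ of class~$j$. Otherwise let $e_{ij}(p,q):=0$. For $\mathbf p=(p_0,\dots,p_k)\in[L]^{k+1}$ define
\[
\Phi(\mathbf p):=\sum_{i<j}e_{ij}(p_i,p_j)-(p_0+\dots+p_k-L)^2 .
\]
For any $p_1,\dots,p_k\in[n]$, some $p_0\in[L]$ makes the square vanish. Hence $\max\Phi\ge\binom k2$ exactly if there is a multicolored clique.

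Put $f_{ij}(p,q):=e_{ij}(p,q)-2pq$, and for $2\le u\le L$ and $1\le v<L$ put
\[
w_{ij}(u,v):=f_{ij}(u,v)-f_{ij}(u-1,v)-f_{ij}(u,v+1)+f_{ij}(u-1,v+1).
\]
The term $-2pq$ contributes exactly~2, so $w_{ij}(u,v)\in\{0,\dots,4\}$. The sum of $w_{ij}(u,v)$ over $u\le p$ and $v\ge q$ telescopes to $f_{ij}(p,q)-f_{ij}(1,q)-f_{ij}(p,L)+f_{ij}(1,L)$. Expanding the square therefore gives
\begin{equation}\label{eq:phi}
\Phi(\mathbf p)=\sum_i g_i(p_i)+\sum_{i<j}\ \sum_{u\le p_i,\ v\ge p_j}w_{ij}(u,v)
\end{equation}
for polynomially bounded, efficiently computable integer functions~$g_i$. Set $g_i(0):=0$ and $\alpha_i(u):=\beta-3+g_i(u)-g_i(u-1)$, where $\beta$ is the least positive integer that makes all $\alpha_i(u)$, $u\in[L]$, positive.

\medskip\noindent\textbf{Intervals:} For $\lambda\in\{0,\dots,6\}$ and $u,v\in[L]$ let
\[
I_\lambda(u,v):=\Bigl[\lambda+\frac u{2L},\ \lambda+1+\frac v{2L}\Bigr].
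\]
We call $\lambda$ the \emph{layer}, and we say that $I_\lambda(u,u)$ has \emph{position}~$u$. Intervals whose layers differ by at least two are disjoint, and $I_\lambda(u,v)$ meets $I_{\lambda+1}(u',v')$ exactly if $u'\le v$. For every $i\in\{0,\dots,k\}$ we create the following types. Each contains the stated number of intervals at every position $u\in[L]$.
\[
\begin{array}{l|ccccccc}
\text{type}&A_i&P_i&R_i^3&R_i^4&R_i^5&Q_i&B_i\\\hline
\text{layer}&0&2&3&4&5&4&6\\
\text{copies}&W&\alpha_i(u)&1&1&1&\beta&W
\end{array}
\]
For $i<j$, a type~$E_{ij}$ contains $w_{ij}(u,v)$ copies of each $I_3(u,v)$. A last type~$F$ contains one interval at every position of layer~1 and of layer~5. The number~$W$ is one more than the number of intervals outside the types $A_i$ and~$B_i$.

The conflicts are $\{A_i,P_i\}$ and $\{Q_i,B_i\}$. The requirements are
\[
B_i\to R_i^5\to R_i^4\to R_i^3\to P_i,\qquad E_{ij}\to P_i,\qquad E_{ij}\to Q_j .
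\]
Layers 1 and~5 contain only intervals of the form $I_\lambda(u,u)$. So two intervals of conflicting types can be linked only if the position in the higher layer is at most the position in the lower layer, and in that case $F$ links them.

For $\mathbf p\in[L]^{k+1}$, let $S(\mathbf p)$ consist of
\begin{itemize}
\item all intervals of $F$,
\item the intervals at positions at least $p_i$ in $A_i$ and $Q_i$,
\item the intervals at positions at most $p_i$ in $P_i,R_i^3,R_i^4,R_i^5$, and $B_i$, and
\item the copies of $I_3(u,v)$ in $E_{ij}$ with $u\le p_i$ and $v\ge p_j$.
\end{itemize}
This set is feasible: $F$ links all its conflicting pairs, and every requirement is met by an interval at position $p_i$ or~$p_j$. The types $A_i$ and~$B_i$ together contribute $W(L+1)$ intervals. The types $P_i,R^3_i,R^4_i,R^5_i,Q_i$ contribute
\[
(\beta-3)p_i+g_i(p_i)+3p_i+\beta(L+1-p_i)=\beta(L+1)+g_i(p_i).
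\]
By~\eqref{eq:phi}, we get $|S(\mathbf p)|=2L+(k+1)(L+1)(W+\beta)+\Phi(\mathbf p)$.

\medskip\noindent\emph{Claim.} Every largest feasible set~$S$ equals some $S(\mathbf p)$.

\medskip
Suppose that $S$ uses position~$a$ in~$A_i$ and position~$b$ in~$B_i$. The chain of requirements gives a position $p\ge b$ used in~$P_i$, and the conflict $\{A_i,P_i\}$ gives $p\le a$. Hence $b\le a$. It follows that the numbers of positions used in $A_i$ and in~$B_i$ sum to at most $L+1$. Equality means that, for some $p_i\in[L]$, these are the positions at least~$p_i$ and at most~$p_i$, respectively. If equality failed for some~$i$, then the choice of~$W$ would give $|S|<W(k+1)(L+1)$, which is less than the size of any $S(\mathbf p)$. So all~$p_i$ are defined.

The conflicts now restrict $P_i$ to positions at most~$p_i$ and $Q_i$ to positions at least~$p_i$. The requirements then restrict the types $R_i^\lambda$ and~$E_{ij}$ to their intervals in $S(\mathbf p)$. Thus $S\subseteq S(\mathbf p)$, which proves the claim.

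\medskip
Add isolated intervals as ballast and apply Lemma~\ref{lem:gadget}. There are $O(k^2)$ types and requirements, so the resulting graph has distance $O(k^4)$ to interval graphs. It has polynomial size, and its largest 2-club exceeds $\max\Phi$ by a known number.
\end{proof}

\section{Conclusion}

Crowns determine for which hereditary classes the number of maximal 2-clubs stays small when a few vertices are added. For subgraph-closed and for semi-ladder-free classes, they also determine whether the distance to the class yields an XP-algorithm for \tclub.

Three questions remain. First, for classes that contain all co-bipartite graphs we proved only a quasi-polynomial bound. Does bounded crown number alone give a polynomial one? Second, which of the hereditary classes not covered by Theorem~\ref{thm:mon} make \tclub without groups NP-hard at constant distance? An answer has to account for both crown number and clique-width. Finally, our lemmas use that a path of length two has a single inner vertex. It would be interesting to find the corresponding obstructions for \textsc{3-Club}.

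\end{document}
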